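# Photon Squeezing Beyond the Two-Photon Absorption Limit in a Nonlinear Micro-ring Resonator

Claude

*Autonomous unpublished manuscript*

**Abstract:** A master micro-ring with two semiconductor side rings is proposed as an optimal source of squeezed light. In a semiconductor, the pump that drives four-wave mixing (FWM) also drives two-photon absorption (TPA). If r is the ratio of the two coefficients, the usual gain-to-loss limit keeps the noise variance above 2r/(2r+√(1+r²)) at any pump power. We show that the charge released by TPA can be used to pass this limit. In the linearized quantum theory, we derive the exact minimum variance over all circuits, pump waveforms and linear feedback schemes, for every efficiency of photocurrent detection. A stable three-ring design attains it. With ideal detection and no linear loss, the minimum falls from about 2r to about 2r², which raises the squeezing from 7.8 dB to 17.2 dB at r = 0.1. Free-carrier dispersion gives part of this improvement without any electronics.

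## 1. Introduction

Quantum noise sets the sensitivity of an optical system once the technical noise has been removed. Squeezed light lowers this noise in one quadrature, and it can be generated on a chip by FWM. Khunnam, Ali and Yupapin [1] proposed a master ring with two nonlinear semiconductor side rings for this purpose, operated at 1.55 μm. They argued that squeezing occurs, but did not calculate a noise variance. At this wavelength, InGaAsP and silicon also absorb photon pairs [2, 3], so a quantitative theory has to include TPA.

The effect of TPA on Kerr squeezing was analyzed for waveguides by Ho, Zhang and Udo [4], and for a single cavity by Yurke and Buks [5]. Green et al. [6] recently measured squeezing on a silicon chip and identified nonlinear loss as the main obstacle to increasing it. The remedies they list are a longer wavelength, cooling and integration with other materials. Dean et al. [7] showed that internal loss limits resonant and nonresonant squeezers alike, with a variance floor of loss/(loss + gain). For a Kerr frequency shift u, the TPA loss rate is 2ru and the gain rate is u√(1+r²). The floor is then

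$$V_{\rm TPA}=\frac{2r}{2r+\sqrt{1+r^2}},\qquad r=\frac{\beta_{\rm TPA}}{2k_0n_2},\tag{1}$$

where shot noise equals one, β_TPA is the TPA coefficient, n₂ is the nonlinear index and k₀ is the vacuum wave number. The pump power cancels out.

Equation (1) assumes that the absorbed light leaves no usable record. It is known that measuring a loss channel can undo part of its effect [8]. Wiseman, Taubman and Bachor [9] used photocurrent feedback to enhance squeezing in second-harmonic generation, and general feedback bounds for linear quantum systems were given in [10]. Qiu et al. [11] showed that absorption can close a quantum feedback loop inside a cavity and assist Kerr squeezing. Hamerly and Mabuchi [12] derived the quantum noise of free carriers, and found no squeezing in their free-carrier amplifier.

In this article these ideas are applied to the electron–hole pairs that TPA creates in the squeezer itself. There are three results:

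1. A lower bound on the variance of every circuit, for each photocurrent efficiency η and each level of linear loss. Without linear loss, it equals Equation (1) at η = 0 and is strictly smaller for every η > 0.
2. An explicit, stable three-ring design that attains the bound.
3. A passive design in which free carriers attain the bound with η = 1/2.

## 2. Analytical Model

The proposed system is shown in Figure 1. The master ring pumps two identical side rings. Their drop waveguides meet at a balanced coupler, which removes the pump from one port, as in the nonlinear interferometer of Shirasaki and Haus [13]. A diode across each side ring collects its TPA photocurrent.

```
        pump ─────────────────────── through
                      ( R0 )
                    J /    \ J
        i1 ◄── ( R1 )        ( R2 ) ──► i2
                κ │            │ κ
                  └── 50:50 ───┘
                    │        │
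            bright port    dark port ──[ shift ∝ i1 − i2 ]──► output
```

**Figure 1:** The proposed system. R0: master ring; R1, R2: nonlinear side rings; J: ring coupling rate; κ: drop coupling rate; i1, i2: photocurrents.

To compare this system with all others, we consider any finite set of optical modes $\hat a_k$. They may have any linear photon-conserving couplings, waveguide ports and coherent pumps, all of which may depend on time. The initial state is coherent. Each nonlinear site j, which is a ring or a short section of waveguide, sees a local field $\hat E_j=\sum_k c_{jk}\hat a_k$. With ħ = 1, its Kerr Hamiltonian and its jump operators for TPA and linear loss are

$$\hat H_j=-\tfrac12\chi_j\hat E_j^{\dagger2}\hat E_j^2,\qquad \hat L_j=\sqrt{r\chi_j}\,\hat E_j^2,\qquad \hat L_j'=\sqrt{2\gamma_j}\,\hat E_j ,\tag{2}$$

where r > 0 and χ_j > 0. This includes self- and cross-phase modulation and all FWM processes among the modes.

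As usual for a bright pump [5, 7], we write $\hat E_j=\alpha_j+\delta\hat E_j$ and linearize. The Kerr shift is $u_j=\chi_j|\alpha_j|^2$. With phases referred to α_j, the nonlinear force on the fluctuation is $u_j(i-r)(2\delta\hat E_j+\delta\hat E_j^\dagger)$. In the quadratures defined by $\delta\hat E_j=(x_j+ip_j)/2$, this force is $u_j(-3rx_j-p_j,\;3x_j-rp_j)$. The symmetric part of its matrix is u_jK, where

$$K=\begin{pmatrix}-3r&1\\1&-r\end{pmatrix}.$$

Let X be the vector of all mode quadratures, and write $(x_j,p_j)^T=C_jX$. The input–output equations [14] are

$$\dot X=AX+BX_{\rm in}+\sum_jC_j^T\left(\sqrt{4ru_j}\,U_j+\sqrt{2\gamma_j}\,W_j\right),\qquad X_{\rm out}=B^TX-X_{\rm in},\tag{3}$$

$$A=\Omega-\tfrac12BB^T+\sum_jC_j^T(u_jK-\gamma_j)C_j .\tag{4}$$

Here B describes the ports, and the antisymmetric matrix Ω contains all photon-conserving Hamiltonian terms. The components of X_in, U_j and W_j are independent vacuum noises of unit symmetrized spectral density.

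Each TPA event creates one electron–hole pair. The generation rate is the flux of the TPA output field, which is $\hat L_j$ minus the corresponding vacuum input. Its mean is $G_j=r\chi_j|\alpha_j|^4$, and its first-order fluctuation is $\sqrt{G_j}(\sqrt{4ru_j}\,x_j-U_{j1})$. Detection with efficiency η gives the normalized photocurrent

$$y_j=g_jx_j-\sqrt\eta\,U_{j1}+\sqrt{1-\eta}\,\xi_j,\qquad g_j=\sqrt{4\eta ru_j},\tag{5}$$

where ξ_j is an independent unit white noise. The photocurrent therefore reveals one of the two noise quadratures that TPA injects.

An output quadrature of any temporal shape, corrected with the photocurrents, has the form

$$O=\int_0^T\Big(w\cdot X_{\rm out}+\sum_jf_jy_j\Big)dt ,\tag{6}$$

with real weights w(t) and f_j(t). Its shot-noise level is $\|w\|^2=\int_0^T|w|^2dt$.

Equation (6) also covers linear feedback. In the linearized theory an actuator adds a force that is linear in the past records. The closed-loop records are then related to the open-loop records by an invertible causal (Volterra) equation. By superposition, every closed-loop output is an open-loop output plus a linear functional of the open-loop records. Homodyne or heterodyne records from other ports add components to w, which only increases ‖w‖. Independent classical noise only adds variance.

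## 3. Analytical Results

**The lowest possible noise.** Suppose that γ_j ≥ ℓu_j at all sites and times, for some ℓ ≥ 0. The choice ℓ = 0 is always allowed. Define

$$P(V)=\frac{2r+\ell-2\eta r(1-V)^2}{V}-3r-\ell,\qquad Q(V)=\frac{2r+\ell}{V}-r-\ell .$$

We show that every circuit of Section 2 obeys

$$\boxed{\operatorname{Var}O\ge V\|w\|^2,\quad\text{where } V\in(0,1)\text{ solves } P(V)\,Q(V)=1.}\tag{7}$$

The root exists and is unique. On (0, 1], Q decreases from +∞ to r. Also,

$$P=\frac{2r(1-\eta)+\ell}{V}+(4\eta-3)r-\ell-2\eta rV$$

decreases from a positive or infinite limit to −r. Hence PQ falls strictly from +∞ to zero and is negative afterwards. Since P decreases with η, the root decreases strictly with η. From now on V denotes this root, and

$$\rho=P(V)=1/Q(V)>0 .$$

To prove Equation (7), we propagate the weights backwards in time, as in the duality between linear estimation and control [15]. Let e = (1, 0)ᵀ, and let z(t) solve

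$$-\dot z=A^Tz+Bw+\sum_jg_jf_jC_j^Te,\qquad z(T)=0 .\tag{8}$$

Put $z_j=C_jz$ and $w'=B^Tz-w$. Integrating d(z·X)/dt with Equations (3) and (8) gives

$$O=z(0)\cdot X(0)+\int_0^T\Big\{w'\cdot X_{\rm in}+\sum_j\Big[(\sqrt{4ru_j}\,z_j-\sqrt\eta f_je)\cdot U_j+\sqrt{2\gamma_j}\,z_j\cdot W_j+\sqrt{1-\eta}\,f_j\xi_j\Big]\Big\}dt .$$

The noises are independent and X(0) has unit covariance. With $R=|z(0)|^2+\|w'\|^2$, it follows that

$$\operatorname{Var}O=R+\int_0^T\sum_j\Big[(4ru_j+2\gamma_j)|z_j|^2-2g_jf_jz_{j1}+f_j^2\Big]dt .\tag{9}$$

Next, Equations (4) and (8) give

$$\frac{d|z|^2}{dt}=|w'|^2-|w|^2+2\sum_j\Big[\gamma_j|z_j|^2-u_jz_j^TKz_j-g_jf_jz_{j1}\Big],$$

where Ω has dropped out because it is antisymmetric. Integration gives

$$\|w\|^2=R+2\int_0^T\sum_j\Big[\gamma_j|z_j|^2-u_jz_j^TKz_j-g_jf_jz_{j1}\Big]dt .\tag{10}$$

We subtract V times Equation (10) from Equation (9), complete the square in f_j, and split γ_j into ℓu_j and γ_j − ℓu_j. The remaining quadratic form is $2u_jV(Pz_{j1}^2+2z_{j1}z_{j2}+Qz_{j2}^2)$, which is a perfect square because PQ = 1. The result is

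$$\begin{aligned}\operatorname{Var}O-V\|w\|^2=(1-V)R+\int_0^T\sum_j\Big\{&\big[f_j-(1-V)g_jz_{j1}\big]^2+\frac{2u_jV}{\rho}(\rho z_{j1}+z_{j2})^2\\&+2(1-V)(\gamma_j-\ell u_j)|z_j|^2\Big\}dt .\end{aligned}\tag{11}$$

Every term on the right is nonnegative, which proves Equation (7). A negative Kerr coefficient only changes the sign of z_{j2} in the second square, so the bound holds in that case too, with |n₂| in the definition of r.

**The optimal three-ring system.** In Figure 1, let the master ring be linear and resonant with the pump, with amplitude decay rate κ₀ > 0. Each side ring has one active mode, with detuning Δ above the pump, drop rate κ and linear loss γ = ℓu. Any common amplitude α of the side rings is a steady state for a suitable pump. Indeed, the side-ring equation fixes the master-ring amplitude, and the master-ring equation then fixes the input. All rates are now measured in units of u = χ|α|².

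The difference X = (X₁ − X₂)/√2 of the side-ring quadratures is decoupled from the master ring, and hence from the pump noise. It is seen at the dark port and in the difference current y = (y₁ − y₂)/√2. It obeys

$$\dot X=FX+\sqrt{2\kappa}\,X_{\rm in}+\sqrt{4r}\,U+\sqrt{2\ell}\,W,\qquad F=\begin{pmatrix}-\kappa-d_1&b\\c&-\kappa-d_2\end{pmatrix},\tag{12}$$

with $X_{\rm out}=\sqrt{2\kappa}X-X_{\rm in}$. Here d₁ = ℓ + 3r, d₂ = ℓ + r, b = Δ − 1 and c = 3 − Δ. We choose

$$\kappa=\frac1V\left[2r+\ell-\frac{2\eta r(1-V^2)}{1+\rho^2}\right]>0,\qquad \Delta=1+(\kappa-d_2)\rho .\tag{13}$$

Let g = √(4ηr), f = (1 − V)g and m = fg = 4ηr(1 − V). The definitions of P and Q give

$$P+d_1-m=\frac{2r+\ell-2\eta r(1-V^2)}{V},\qquad Q+d_2=\frac{2r+\ell}{V}.$$

Since P = Qρ² = ρ, Equation (13) implies κ(1 + ρ²) = 2ρ + d₁ − m + d₂ρ². With b + c = 2, this gives

$$b=(\kappa-d_2)\rho,\qquad c\rho=\kappa+m-d_1 .\tag{14}$$

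The vector z = (1, −ρ)ᵀ therefore satisfies Fᵀz = −2κz − me. Multiplying Equation (12) by zᵀ at zero sideband frequency, and using Equation (5), we obtain

$$\sqrt{2\kappa}\,z\cdot X_{\rm out}+fy=z\cdot(\sqrt{4r}\,U+\sqrt{2\ell}\,W)-f\sqrt\eta\,U_1+f\sqrt{1-\eta}\,\xi .\tag{15}$$

The right side has spectral density

$$(4r+2\ell)(1+\rho^2)-4\eta r(1-V^2)=2\kappa(1+\rho^2)V .$$

With tan φ = ρ, the corrected output quadrature

$$x_{\rm out}\cos\varphi-p_{\rm out}\sin\varphi+(1-V)\sqrt{2\eta r/\kappa}\;y\cos\varphi\tag{16}$$

thus has spectral density exactly V at zero frequency. This is the limit of Var O/‖w‖² for long measurement windows, so the bound (7) cannot be improved. The correction is a displacement with constant gain and is therefore causal.

The operating point is also stable. The trace of F is negative, and Equation (14) gives

$$D=\det F=2\kappa(d_1+d_2)-m(\kappa-d_2)>0,\tag{17}$$

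because d₁ + d₂ ≥ 4r > m. Both eigenvalues of F thus have negative real part. The sum X₊ = (X₁ + X₂)/√2 couples to the suitably phased master-ring quadratures Y through

$$\dot X_+=FX_++\sqrt2JY,\qquad \dot Y=-\kappa_0Y-\sqrt2JX_+ .$$

An eigenvalue s of this system with Re s ≥ 0 would make s + 2J²/(s + κ₀) an eigenvalue of F with nonnegative real part, which is impossible. The whole system is therefore linearly stable for every J > 0.

**Size of the improvement.** At η = 0, Equation (7) gives V = (2r+ℓ)/(2r+ℓ+√(1+r²)), which is the gain-to-loss limit of [7]. For ℓ = 0 it becomes

$$r^2(2-V)\big[2-3V-2\eta(1-V)^2\big]=V^2 .\tag{18}$$

For small r and fixed η < 1, the root is V ≈ 2r√(1 − η). At η = 1 the order in r changes:

$$V+\frac1V=\frac52+\frac1{2r^2},\qquad V=2r^2+O(r^4).\tag{19}$$

Some values are given in Table 1. A commonly used value for silicon at 1.55 μm is r ≈ 0.1 [3].

**Table 1:** The root V of Equation (7), with the squeezing in dB in parentheses.

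| r | ℓ | η = 0 (earlier limit) | η = 0.5 | η = 0.9 | η = 1 |
|---|---|---|---|---|---|
| 0.1 | 0 | 0.166 (7.8) | 0.127 (9.0) | 0.067 (11.7) | 0.019 (17.2) |
| 0.1 | 0.05 | 0.199 (7.0) | 0.166 (7.8) | 0.126 (9.0) | 0.111 (9.5) |
| 0.2 | 0 | 0.282 (5.5) | 0.226 (6.5) | 0.136 (8.7) | 0.067 (11.7) |
| 0.5 | 0 | 0.472 (3.3) | 0.410 (3.9) | 0.303 (5.2) | 0.234 (6.3) |

**Spectrum with ideal detection.** For η = 1 and ℓ = 0 we have ρ = r(1 − 2V), and the design reduces to κ = r and Δ = 1. Each side ring is pumped on its Kerr-shifted resonance, with a drop rate equal to the TPA rate of the pump. At sideband frequency ω, with s = −iω, Equation (12) gives

$$x=\frac{\sqrt{2r}\,x_{\rm in}+2\sqrt r\,U_1}{s+4r},\qquad y=\frac{\sqrt8\,r\,x_{\rm in}-sU_1}{s+4r},\qquad p_{\rm out}=\frac{2\sqrt{2r}\,x-sp_{\rm in}+\sqrt8\,rU_2}{s+2r}.$$

Subtracting the best linear estimate based on y replaces (x_in, U₁) by $(s,\sqrt8\,r)\,\zeta/\sqrt{\omega^2+8r^2}$, where ζ is a unit noise. This filter is applied to recorded data, or to the beam in the limit of a long delay. What remains is

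$$x_{\rm out}=\frac{(2r-s)\zeta}{\sqrt{\omega^2+8r^2}},\qquad p_{\rm out}=\frac{4r}{\omega^2+4r^2}\,x_{\rm out}+\frac{\sqrt8\,rU_2-sp_{\rm in}}{s+2r}.$$

The spectral density of x_out is (ω² + 4r²)/(ω² + 8r²), and the last term of p_out is independent of it and has the reciprocal density. The spectral matrix is thus real with unit determinant, so the conditional state is pure. Its trace gives the smaller eigenvalue V(ω):

$$V(\omega)+\frac1{V(\omega)}=2+\frac{16r^2(1+r^2)}{(\omega^2+4r^2)(\omega^2+8r^2)} .\tag{20}$$

At ω = 0 this reproduces Equation (19) by an independent route. For r = 0.2, the best quadrature at each frequency stays below the limit (1) throughout |ω| ≤ 3κ.

**Passive operation with free carriers.** Now let the diodes be removed, so that the N pairs in each side ring recombine with lifetime τ. They add the term −(i + ε)σN$\hat a$ to the field equation. Here σ > 0 is the resonance shift per pair, and ε ≥ 0 is the ratio of free-carrier absorption to dispersion. The mean shift is ν = σGτ. We include ν in Δ, and the mean absorption εν, with its vacuum noise, in ℓ.

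In the steady state, recombination has the same mean rate G as generation and adds an independent Poisson noise √G ξ [12]. Therefore

$$\delta\dot N=-\delta N/\tau+\sqrt G\,(\sqrt{4r}\,x-U_1+\xi)=-\delta N/\tau+\sqrt{2G}\,y ,$$

where y is exactly the record (5) with η = 1/2. With q = δN/(τ√(2G)), the carriers add a force to Equation (12):

$$\dot X\big|_{\rm carriers}=-kq\begin{pmatrix}\varepsilon\\1\end{pmatrix},\qquad \tau\dot q=-q+y,\qquad k=\nu\sqrt{8/r}.\tag{21}$$

This is linear feedback of y. Every circuit with constant local intensities and such unobserved carriers therefore obeys Equation (7) with η = 1/2.

This bound is attained as well. Take the design (13) with η = 1/2, and choose the lifetime so that

$$\nu=\frac{r(1-V)}{2(\rho-\varepsilon)} .\tag{22}$$

This requires ρ > ε and ℓ ≥ εν. At zero frequency q = y, and the component of the force (21) along z is k(ρ − ε)y = fy. Equation (15) then holds with the term fy removed from its left side. The quadrature x_out cos φ − p_out sin φ has spectral density V with no external correction.

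For stability, put Γ = 2κ + d₁ + d₂. The characteristic polynomial of the difference mode is

$$\tau s^3+(1+\tau\Gamma)s^2+(\Gamma+\tau D+4\nu\varepsilon)s+D+\Lambda ,$$

where, by Equations (14) and (22),

$$\Lambda=4\nu[\varepsilon(\kappa+d_2)+b]=m(\kappa-d_2)+8\nu\varepsilon\kappa .$$

All coefficients are positive, since D + Λ = 2κ(d₁ + d₂) + 8νεκ. The remaining Routh–Hurwitz condition is

$$\Gamma+4\nu\varepsilon+\tau^2\Gamma D+\tau(\Gamma^2+4\nu\varepsilon\Gamma-\Lambda)>0 .$$

It holds for every τ, because Γ ≥ 2κ and Γ² ≥ 8κ(d₁ + d₂) > mκ. At J = 0, the sum mode is a copy of this stable system, decoupled from the damped master ring. By continuity it is stable for sufficiently small J > 0.

As an example, take the silicon values r = 0.1 and ε = 1/7.5 [3], with ℓ = 0.015. Then V = 0.139, ρ = 0.698, κ = 1.07, Δ = 1.67 and ν = 0.076. Free-carrier absorption accounts for 0.010 of ℓ, which leaves 0.005 for other linear loss. This passive device gives 8.6 dB, whereas no carrier-free circuit of the same material can exceed 7.8 dB without a photocurrent measurement, even with zero linear loss.

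## 4. Discussion and Conclusion

The improvement has a simple origin. The photocurrent reveals the noise that TPA adds to the amplitude quadrature, but not the noise that it adds to the phase quadrature. The Kerr effect, however, only squeezes a quadrature that is tilted away from the amplitude. At a small tilt φ, the unobserved noise is of order rφ², while the net squeezing rate is proportional to 2φ − r. The best tilt is φ ≈ r, which explains the variance 2r² in Equation (19).

The results hold within the linearized theory of a scalar, instantaneous nonlinearity with a common ratio r. Raman scattering, few-photon nonlinearities and heralding by photon counting are outside this model. The photocurrent design assumes that the carriers are swept out before they affect the light, and the passive design requires a positive n₂. Ring mismatch, thermal noise and detection loss will lower the measured squeezing. Table 1 also shows that linear loss must be small for the full benefit to appear. All numbers quoted here are evaluations of the formulas above, and no simulation or experiment is reported.

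In conclusion, Equation (7) gives the exact limit on FWM squeezing in a two-photon absorbing material when its photocurrent is available. No number of rings, choice of pump waveform or linear feedback scheme can pass it, and a master ring with two side rings attains it. For every nonzero detection efficiency it lies below the gain-to-loss limit. Stronger squeezing is therefore possible in semiconductor micro-rings without changing the material, the wavelength or the temperature.

## References

[1] W. Khunnam, J. Ali and P. Yupapin, "Photons squeezing model in a nonlinear micro-ring resonator," arXiv preprint (November 2016).

[2] L. Ya. Karachinsky et al., "Two-photon absorption in InGaAsP waveguides," Proc. SPIE 5036 (2003).

[3] L. Yin and G. P. Agrawal, "Impact of two-photon absorption on self-phase modulation in silicon waveguides," Opt. Lett. 32, 2031 (2007).

[4] S.-T. Ho, X. Zhang and M. K. Udo, "Single-beam squeezed-state generation in semiconductor waveguides with χ⁽³⁾ nonlinearity at below half-band gap," J. Opt. Soc. Am. B 12, 1537 (1995).

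[5] B. Yurke and E. Buks, "Performance of cavity-parametric amplifiers, employing Kerr nonlinearities, in the presence of two-photon loss," arXiv:quant-ph/0505018 (2005).

[6] O. M. Green et al., "Generation and detection of squeezed light on a single silicon photonic chip," arXiv:2607.15461 (2026).

[7] D. J. Dean et al., "Practical limits on integrated squeezers," arXiv:2606.02524 (2026).

[8] M. Gregoratti and R. F. Werner, "Quantum lost and found," J. Mod. Opt. 50, 915 (2003).

[9] H. M. Wiseman, M. S. Taubman and H.-A. Bachor, "Feedback-enhanced squeezing in second-harmonic generation," Phys. Rev. A 51, 3227 (1995).

[10] M. G. Genoni, S. Mancini and A. Serafini, "On the optimal feedback control of linear quantum systems in the presence of thermal noise," arXiv:1203.3831 (2012).

[11] L. Qiu, G. Huang, I. Shomroni, J. Pan, P. Seidler and T. J. Kippenberg, "Dissipative quantum feedback in measurements using a parametrically coupled microcavity," arXiv:2109.14482 (2021).

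[12] R. Hamerly and H. Mabuchi, "Quantum noise of free-carrier dispersion in semiconductor optical cavities," arXiv:1504.04409 (2015).

[13] M. Shirasaki and H. A. Haus, "Squeezing of pulses in a nonlinear interferometer," J. Opt. Soc. Am. B 7, 30 (1990).

[14] C. W. Gardiner and M. J. Collett, "Input and output in damped quantum systems," Phys. Rev. A 31, 3761 (1985).

[15] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).
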